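# An elementary proof that the space of framed functions is contractible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eliashberg and Mishachev proved that a framed leafwise Igusa function given near a closed subset of a foliated manifold extends to the whole manifold. In particular, the space of framed functions is contractible. We give a short, self-contained proof that uses no h-principle, no wrinkling and no homotopy theory. An induction on the dimension of the leaves reduces the problem to controlling the first framing vector. This is done by subtracting large multiples of bump functions.

## 1. Introduction

Everything is smooth, and manifolds have no boundary. Let $W$ carry a foliation of codimension $k$ with $n$-dimensional leaves, and a Riemannian metric $\langle\,,\rangle$. **All vectors, derivatives and critical points are leafwise.**

At a critical point of $f:W\to\mathbb R$, let $Q$ be the Hessian. The *index* is the number of its negative eigenvalues. On $\ker Q$ the cubic form $T(v)=D^3f(v,v,v)$ is independent of coordinates. The point is a *birth–death point* if $\dim\ker Q=1$ and $T\neq0$. In that case $\lambda^+$ denotes the unit kernel vector with $T(\lambda^+)>0$. An *Igusa function* has only nondegenerate and birth–death critical points.

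For any $f$, let $V_i=V_i(f)$ be the closed set of critical points at which $Q$ has at least $i$ nonpositive eigenvalues. An *orthonormal framing* of an Igusa function consists of vector fields $\xi^i$ along $V_i$, for $1\le i\le n$, such that at each critical point of index $j$:

* $\xi^1,\dots,\xi^j$ is an orthonormal basis of the negative eigenspace of $Q$;
* $\xi^{j+1}=\lambda^+$ if the point is a birth–death point.

A field along a closed set is called smooth if it is locally the restriction of a smooth field. Continuous framings are treated in §7.

**Theorem 1** (the Extension Theorem of [EM]). *Let $A\subset W$ be closed. For every Igusa function with an orthonormal framing defined near $A$, there is an Igusa function with an orthonormal framing on all of $W$ that agrees with it near $A$.*

There is no restriction on $n$, $k$ or the foliation, and no compactness assumption. For example, take $W=\mathbb R^k\times M$ and $A=(\{|t|\ge1\}\times M)\cup(\mathbb R^k\times A_0)$, with $A_0\subset M$ closed. Then every $S^{k-1}$-family of framed functions on $M$ that is fixed near $A_0$ extends over the disc. This is the contractibility of the space of framed functions.

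### Previous proofs

* Igusa [Ig] introduced framed functions and proved that their space on a compact manifold $M$ is $(\dim M-1)$-connected.
* Lurie [Lu, Theorem 3.4.7] gave an algebraic-topological argument for contractibility in his account of the cobordism hypothesis.
* Eliashberg and Mishachev [EM] proved Theorem 1. They extend the data formally, remove an obstruction by stabilization, and then apply two h-principles: those for wrinkled embeddings [EM09] and for wrinkled maps [EM97].
* Kupers [Ku] deduced contractibility from Gromov's theory of microflexible sheaves [Gr], a delooping theorem, and Igusa's computation for $\mathbb R^n$. He reports a similar unpublished proof by Galatius.

For a recent use of the theorem, see [AIS, Theorem A.1].

### What is new

The statement is that of [EM], and the proof is new. It uses no formal solutions, obstruction theory or transversality theorems. Besides calculus and partitions of unity, it needs only the Weierstrass approximation theorem and the following textbook facts [Hi, Chapter 8]:

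* two orientation-preserving embeddings of a closed $n$-disc in a connected open subset of $\mathbb R^n$ are isotopic;
* such isotopies extend to compactly supported ambient isotopies. The extension is obtained by cutting off a velocity field, so it can be chosen smoothly in parameters.

Here is the idea. Extend the first framing vector to a vector field $X$. All critical points of positive index lie on the *ridge* $\{Xf=0,\ X(Xf)<0\}$. The ridge is a foliated hypersurface, and the other framing vectors frame the restriction of $f$ to it. By induction on $n$, we may therefore tolerate arbitrarily degenerate critical points, provided they lie on the ridge (§3).

Functions with this weaker property are easy to construct. Subtracting a large multiple of a bump function digs a well that swallows the old critical points. The uncontrolled new critical points appear near the rim, where the function is strongly concave in the direction across the rim (§4).

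Some ingredients have precedents. Igusa's formal argument [Ig] also removes one framing vector at a time, starting from the last. Step 2b of Lemma 9 carries out its one-dimensional case with actual functions. Choosing harmless levels locally in the parameter is familiar from [GMTW]. Small functions with prescribed derivatives on thin sets are a standard device in [Gr].

## 2. Two reductions

It is convenient to have a notion of framing that does not involve the metric. From now on, a *framing* of an Igusa function consists of vector fields $\xi^i$ along $V_i$ such that at each critical point of index $j$:

* **(F1)** the matrix $\big(Q(\xi^a,\xi^b)\big)_{a,b\le j}$ is negative definite;
* **(F2)** at a birth–death point, $\xi^{j+1}\in\mathbb R_{>0}\lambda^++\operatorname{span}(\xi^1,\dots,\xi^j)$.

A *framed function* is an Igusa function with a framing. Let $(E_n)$ be the statement of Theorem 1 for framings in this sense, for all foliations with $n$-dimensional leaves. By the next lemma it suffices to prove $(E_n)$.

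**Lemma 2.** *If a framing $\xi$ of $f$ is orthonormal near a closed set $A$, then $f$ has an orthonormal framing equal to $\xi$ near $A$.*

*Proof.* At a critical point of index $j$, let $\pi$ be the orthogonal projection to the negative eigenspace $E_-$. Conditions (F1) and (F2) imply:

> **(P)** The vectors $\pi\xi^1,\dots,\pi\xi^j$ form a basis of $E_-$. At a birth–death point, the orthogonal projections of $\xi^1,\dots,\xi^{j+1}$ to $E_-\oplus\ker Q$ form a basis oriented like $(\pi\xi^1,\dots,\pi\xi^j,\lambda^+)$.

Let $\psi:\mathbb R\to\mathbb R$ be smooth, positive on $(-\infty,0)$ and zero elsewhere. Let $\chi:W\to[0,1]$ equal $1$ near $A$ and be supported where $\xi$ is an orthonormal framing. Regard $Q$ as a symmetric operator and put $P=\chi\,\mathrm{id}+(1-\chi)\psi(Q)$. This operator depends smoothly on the point. It restricts to a positive definite operator on $E_-$, and $P\xi^i=P\pi\xi^i$ for $i\le j$.

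Define $\hat\xi^1,\dots,\hat\xi^j$ by applying Gram–Schmidt to $P\xi^1,\dots,P\xi^j$. At a birth–death point put $\hat\xi^{j+1}=\lambda^+$.

Only the smoothness of $\hat\xi^{j+1}$ at a birth–death point of index $j$ needs comment. Near such a point, the eigenspaces of the lowest $j+1$ eigenvalues span a smooth bundle $E$. Orient it by the projections of $\xi^1,\dots,\xi^{j+1}$. By (P), at all nearby points of $V_{j+1}$, the vector $\hat\xi^{j+1}$ completes $\hat\xi^1,\dots,\hat\xi^j$ to a positive orthonormal basis of $E$. Hence it is smooth. ∎

Next, $(E_n)$ implies its own $C^0$-small version.

**Lemma 3.** *Assume $(E_n)$. Let $g$ be a function on a foliated manifold with $n$-dimensional leaves, framed near a closed set $B$, and let $\varepsilon>0$. Then there is a framed function $g_1$ on the whole manifold that agrees with $g$ and its framing near $B$ and satisfies $|g_1-g|<\varepsilon$.*

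*Proof.* If $f$ is framed and $\tau:\mathbb R\to\mathbb R$ has $\tau'>0$, then $\tau\circ f$ is framed by the same vectors. Suppose the function given in $(E_n)$ takes values in a compact interval $I$. Taking $\tau=\mathrm{id}$ on $I$, we can squeeze the extension into any open interval containing $I$.

Rescale so that $\varepsilon=3$. For each $i\in\mathbb Z$, work on the open set $\{|g-i|<1/4\}$ and extend $g$ from the part of $B$ in that set, with values in $(i-\frac12,i+\frac12)$. These sets are disjoint. We obtain a framed function $g_0$ near $B'=B\cup g^{-1}(\mathbb Z)$, equal to $g$ near $B$, with $|g_0-g|<1$.

Now work on $\{i-\frac12<g<i+\frac32\}$ and extend $g_0$ from the part of $B'$ in that set, with values in $(i-2,i+3)$. Keep the result on $\{i\le g\le i+1\}$. These pieces all agree with $g_0$ near $g^{-1}(\mathbb Z)$, so they fit together to give $g_1$. ∎

## 3. Induction along the ridge

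A *pair* $(f,X)$ consists of a function and a vector field, which may have zeros. The pair is *good* at a point if the point is not critical for $f$, or if one of the following holds there:

* **(G1)** $Q(X,X)<0$;
* **(G2)** $Q$ is positive definite on $X^\perp$, and $T(v)>0$ for every $v\in\ker Q$ with $\langle v,X\rangle>0$.

At a zero of $X$, condition (G2) says that the point is a nondegenerate minimum. Condition (G1) allows arbitrarily degenerate critical points.

Goodness is an open condition on $X$ and the 3-jet of $f$. For (G2) with $X\ne0$, note that a limit of unit kernel vectors of nearby jets is a unit kernel vector, and so does not lie in $X^\perp$. Thus a pair that is good on a closed set is good near it. It also remains good on that set under $C^3$-small changes supported in a fixed compact set.

**Proposition 4.** *Let $n\ge1$, let a pair on $W$ be good on a closed set $A$, and let $K\subset W$ be compact. Then the pair can be made good on $A\cup K$ by a change with compact support in $W\setminus A$.*

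We prove this in §§4–6, without using the induction. First we deduce the theorem.

*Proof of $(E_n)$.* The statement $(E_0)$ says only that smooth functions extend. Let $n\geq1$ and assume $(E_{n-1})$. By exhausting $W$ with compact sets, it suffices to extend the given framed function to a neighbourhood of $A\cup K$, where $K$ is compact.

**Step 1: a good pair.** Choose a pair $(f,X)$ on $W$ such that, on an open set $U\supset A$, the function $f$ is the given one and $X=\xi^1$ along $V_1$. We shrink $U$ whenever necessary to keep this true. The pair is good on $U$, since (G1) holds at points of positive index and (G2) holds at points of index $0$.

Apply Proposition 4 and replace $W$ by a neighbourhood of $A\cup K$. The pair is now good everywhere.

**Step 2: making $X$ a first framing vector.** We change $X$ away from $A$ to achieve:

> **(S)** At each point of $V_1$, either $Q(X,X)<0$, or the point is a birth–death point of index $0$ and $X\in\mathbb R_{>0}\lambda^+$.

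On the closed set $Y=V_1\cap\{Q(X,X)\ge0\}$, condition (G2) holds and $X\ne0$. Extend $Q$ to all points as the Riemannian Hessian along the leaves. Then $Y$ has an open neighbourhood $O$ on which $Q$ is positive definite on $X^\perp$ and its lowest eigenvalue is simple, with a smooth unit eigenvector $v$ satisfying $\langle v,X\rangle>0$.

Replace $X$ by $(1-\chi)X+\chi v$, where $\chi:W\to[0,1]$ is supported in $O\setminus A$ and equals $1$ on $Y\setminus U$.

On $Y$ the new field is a positive multiple of $v$, because on $Y\cap U$ the old one already was. So (S) holds on $Y$ by (G2). At the other points of $V_1\cap O$, the form $Q$ has signature $(n-1,1)$. There $X$ and $v$ lie in the same convex half of the cone $\{Q<0\}$, so (S) holds again.

**Step 3: the ridge.** Put
$$R=\{Xf=0,\ X(Xf)<0\},\qquad g=f|_R .$$
The set $R$ is a hypersurface transverse to $X$, so it inherits a foliation with $(n-1)$-dimensional leaves.

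The critical points of $g$ are exactly the critical points of $f$ with $Q(X,X)<0$. At such a point, the leaf of $R$ is tangent to the $Q$-orthogonal complement of $X$. Hence the Hessians of $f$ and $g$ have the same kernel, the cubic forms agree, and the indices differ by one. Together with (S), this gives:

> **(D)** $V_{i+1}(f)=V_i(g)$ for $i\ge1$, and $f$ is an Igusa function if and only if $g$ is. For any functions $a_i$, the fields $(\eta^1,\dots,\eta^{n-1})$ tangent to $R$ frame $g$ if and only if $(X,\ \eta^1+a_1X,\ \dots,\ \eta^{n-1}+a_{n-1}X)$ frame $f$.

In particular $g$ is framed on $R\cap U$. On $R\setminus V_2(f)$ its critical points are nondegenerate minima, which need no framing vectors.

**Step 4: correcting $f$ on the ridge.** The set $(K\cap V_2(f))\setminus U$ is a compact subset of $R\setminus A$. Let $L$ be a compact neighbourhood of it in $R\setminus A$. Let $\kappa:R\to[0,1]$ equal $1$ near $L$ and have compact support in $R\setminus A$.

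For small $r>0$, the flow of $X$ gives coordinates $(p,s)$, with $p\in R$ and $|s|\le r$, on a compact tube around $\operatorname{supp}\kappa$. We may assume that the tube misses $A$ and that $\partial_s^2f<0$ on it. Let $\sigma(s)$ equal $1$ near $0$ and be supported in $(-r,r)$.

The function $g$ is framed near the closed subset $B=(R\cap(A\cup K))\setminus\operatorname{int}L$ of $R$. Take $g_1$ from Lemma 3, using $(E_{n-1})$, and put
$$F=f+\sigma(s)\,\kappa(p)\,\big(g_1(p)-g(p)\big).$$

On the part of the tube where $\sigma'\ne0$, the quantity $|Xf|$ has a positive lower bound independent of $\varepsilon$. Elsewhere $XF=Xf$. So for small $\varepsilon$, the function $F$ has the same ridge $R$ as $f$. Off $R$ it has the same critical points as $f$, with the same germs. Thus (S) and (D) hold for $F$.

We have $F|_R=g_1$ near $B\cup L$, which contains $R\cap(A\cup K)$. Since $V_2(F)\subset R$ is closed in $W$, statement (D) turns the framing of $g_1$ into a framing of $F$ near $A\cup K$. Choose the $a_i$ to agree near $A$ with those of the given framing. Then $F$ and its framing agree with the given ones near $A$. ∎

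## 4. Digging a well

In Lemmas 5–10 we work on $\mathbb R^k\times\mathbb R^n$, with leaves $\{t\}\times\mathbb R^n$ and leaf coordinates $x=(y,z)\in\mathbb R^{n-1}\times\mathbb R$. The metric $\langle\,,\rangle$ is arbitrary, while $|\cdot|$, $\nabla$ and the dot product are Euclidean. We call $X$ *vertical* if it is a positive multiple of $\partial_z$.

Let $\beta$ be the smooth function that vanishes on $(-\infty,0]$ and has $\beta'(s)=e^{-1/s}$ for $s>0$. Then $\beta''>0$ for $s>0$, and
$$\beta'/\beta''=s^2\to0,\qquad \beta'''/\beta''=s^{-2}-2s^{-1}\to+\infty\qquad\text{as }s\to0^+.\tag{1}$$

At a critical point of $f$, call a covector $\nu$ *admissible* if $\nu(X)<0$ and the forms $Q_c=Q-c\,\nu^2$ satisfy
$$Q_c(X,X)\ge0\ge Q_c(v,v)\ \Longrightarrow\ \langle v,X\rangle\,\nu(v)<0\qquad\text{for all }c\ge0,\ v\ne0.\tag{2}$$

We need two facts about this notion.

* Admissibility is an open condition on the critical point and $\nu$. Indeed, $Q_c(X,X)\geq0$ bounds $c$, and $v$ may be taken to be a unit vector.
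* At a good critical point with $X\neq0$, every negative multiple of $\langle X,\cdot\rangle$ is admissible. Indeed, $Q_c(X,X)\ge0$ forces (G2). Then $Q_c=Q$ is positive definite on $X^\perp$, so $v\notin X^\perp$.

**Lemma 5.** *Let $A$ be closed, and let $\phi$ be a function for which $\Omega=\{\phi\ge0\}$ is compact. Suppose that $(f,X)$ is good on $A\cap\{\phi\le0\}$, and that:*

* *(a) $X$ is vertical on $\Omega$;*
* *(b) near $\Omega\cap\{z\le0\}$ we have $f=f_0(t)+\varepsilon(z+|y|^2)$ and $\phi=h(t)-|y|^2-z^2$, for a constant $\varepsilon>0$;*
* *(c) $\partial_z\phi<0$ on $\Omega\cap\{z>0\}$;*
* *(d) $d\phi$ is admissible at every critical point of $f$ in $A\cap\{\phi=0\}$.*

*Put $F=f-m\,\beta(\phi)$. Then $(F,X)$ is good on all of $A$ for all large $m$.*

*Proof.* On $\{\phi\le0\}$, the functions $F$ and $f$ have the same jets. Two regions remain.

**The region $\phi>0$, $z\le0$.** Here
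$$\nabla_yF=2\big(\varepsilon+m\beta'(\phi)\big)y,\qquad\partial_zF=\varepsilon+2mz\beta'(\phi).$$
A critical point therefore has $y=0$, $z<0$ and $G(z)=\varepsilon$, where $G(z)=-2mz\,e^{-1/(h-z^2)}$. Its Hessian is the direct sum of a positive definite form in $y$ and $-G'\,dz^2$. So the point is good if $G'\ne0$.

Both $\log(-z)$ and $-1/(h-z^2)$ have negative second derivative, and hence so does $\log G$. If $G'=0$, it follows that $\partial_z^3F=-G''>0$, and (G2) holds.

**The region $\phi>0$, $z>0$.** Suppose that for a sequence $m\to\infty$ there are points $p_m\in A$ in this region at which $(F,X)$ is not good. We pass to subsequences freely, so assume $p_m\to p\in A\cap\Omega$.

At $p_m$ we have $df=m\beta'(\phi)\,d\phi$, so $\partial_zf(p_m)<0$ by (c). By (b) this forces $z(p)>0$. Hence $\partial_z\phi(p)<0$, and $m\beta'(\phi(p_m))$ is bounded. It follows that $\phi(p)=0$.

Put $c_m=m\beta''(\phi(p_m))>0$. At $p_m$,
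$$D^2F=D^2f-m\beta'(\phi)\,D^2\phi-c_m\,d\phi^2 .$$
Since (G1) fails at $p_m$, the $c_m$ are bounded, say $c_m\to c$. By (1), $m\beta'(\phi(p_m))\to0$. So $p$ is a critical point of $f$, and
$$D^2F(p_m)\to Q_c=Q-c\,d\phi^2,\qquad Q_c(X,X)\ge0 .$$
In particular $Q(X,X)\ge0$, so $(f,X)$ satisfies (G2) at $p$.

By (d) and (2), $Q_c$ is positive definite on $X^\perp$. The same is then true of $D^2F(p_m)$ for large $m$. As (G2) fails at $p_m$, there are unit vectors $v_m\in\ker D^2F(p_m)$ with $\langle v_m,X\rangle>0$ and $D^3F(v_m,v_m,v_m)\le0$. Their limit $v$ lies in $\ker Q_c$, so (2) gives $\langle v,X\rangle>0$ and $d\phi(v)<0$. Now
$$0\ \ge\ D^3F(v_m,v_m,v_m)=D^3f(v_m,v_m,v_m)+c_m\Big(-\frac{\beta'''}{\beta''}\big(\phi(p_m)\big)\,d\phi(v_m)^3+O(1)\Big).$$
By (1), the last bracket tends to $+\infty$. Therefore $c=0$ and $D^3f(v,v,v)\le0$. So $v\in\ker Q$ violates (G2) at $p$, a contradiction. ∎

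## 5. Three elementary lemmas

Call a set *fibrewise finite* if it is finite over each $t\in\mathbb R^k$.

**Lemma 6.** *Let $L\subset\mathbb R^k\times\mathbb R^n$ be compact. After an arbitrarily $C^3$-small change supported in a given neighbourhood of $L$, the zeros of a vector field in $L$ form a fibrewise finite set. The same holds for the critical points of a function.*

*Proof.* Using Weierstrass approximation and a cut-off, make the field or function polynomial near $L$, of degree less than $d$. Then add, with a cut-off, a small nonzero multiple of $(x_1^d,\dots,x_n^d)$, respectively of $\sum x_i^{d+1}$.

For fixed $t$, the equations now express each $x_i^d$ as a polynomial of lower degree. So on the solution set, every polynomial is a combination of the $d^n$ monomials with all exponents less than $d$. By interpolation, there are at most $d^n$ solutions. ∎

**Lemma 7.** *Let $Z\subset\mathbb R^k\times\mathbb R^l$ be compact and fibrewise finite, and let $\delta>0$. There is a function $w$ with $|w|<\delta$ and $|\nabla w|<\delta$ everywhere, and with $D^2w=I$ on $Z$. Here derivatives are taken along $\mathbb R^l$.*

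*Proof.* Let $q$ have compact support and equal $|x|^2/2$ near $0$. Let $p_1,\dots,p_r\in\mathbb R^l$ be the points of $Z$ over $t_0$. For small $\rho$, the function $\sum_i\rho^2q\big((x-p_i)/\rho\big)$ satisfies the bounds and has Hessian $I$ near the $p_i$. By compactness of $Z$, it works for all $t$ near $t_0$. Combine these functions by a partition of unity in $t$ alone. ∎

**Lemma 8.** *Let $N\subset\mathbb R^k$ be a closed ball and $U\subset\mathbb R^n$ a convex open set. Suppose $f$ has no critical points on $N\times U$. If $n=1$, suppose also that $\partial_zf>0$ there. Let $N'\subset\operatorname{int}N$ and $\Delta\subset U$ be compact. Then $f$ can be changed on a compact subset of $\operatorname{int}N\times U$, without creating critical points, so that*
$$f=f_0(t)+\varepsilon(z+|y|^2)\quad\text{on }N'\times\Delta,\qquad\text{for some }\varepsilon>0 .$$

*Proof.* Enlarge $\Delta$ to a smooth closed disc, and fix $p\in U$. Since $N$ is a ball, there is a smooth family of linear maps $\ell_t:\mathbb R^n\to\mathbb R^{n-1}$ with $\det\big(\ell_t,df(t,p)\big)>0$. For $n=1$, the sign comes from the extra hypothesis. The map
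$$x\mapsto\big(\ell_t(x-p),\ f(t,x)-f(t,p)-|\ell_t(x-p)|^2\big)$$
has a local inverse $e_t$ near $0$, with $e_t(0)=p$. For small $r$, the maps $j_t(y,z)=e_t(ry,r^2z)$ are orientation-preserving embeddings $\Delta\to U$, and
$$f(t,j_t(y,z))=f(t,p)+r^2(z+|y|^2).$$

Let $t_0$ be the centre of $N$. Isotope the inclusion of $\Delta$ to $j_{t_0}$, and then along the radius of $N$ to $j_t$. Extend these isotopies to a smooth family of compactly supported isotopies $\Phi_{t,s}$ of $U$, with $0\le s\le1$. Replace $f(t,x)$ by $f(t,\Phi_{t,\sigma(t)}(x))$, where $\sigma$ is a cut-off supported in $\operatorname{int}N$ and equal to $1$ on $N'$. ∎

## 6. Proof of Proposition 4

A *slab* is a set $N\times\{|y|\le2\}\times[a,b]$ containing no critical point of $f$, where $N\subset\mathbb R^k$ is a closed ball and $a<b$. We dig a well whose lower half lies in a slab and whose upper half covers a given compact set.

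**Lemma 9.** *Let $(f,X)$ be good on a closed set $A\subset\mathbb R^k\times\mathbb R^n$, with $X$ vertical if $n\ge2$. Suppose we are given a slab as above and a compact set*
$$K\subset\operatorname{int}N\times\{|y|\le\tfrac12\}\times(b,\infty).$$
*Then the pair can be made good on $A\cup K$ by a change with compact support in $\{z>a\}$. If $n\ge2$, the field $X$ is not changed.*

*Proof.* We may shrink $[a,b]$ at any time. We may also shrink $N$, as long as its interior contains the projection of $K$. When $n=1$, we regard $X$ as a function and write primes for $\partial_z$. In that case a critical point is good exactly when
$$f''>0,\qquad\text{or}\qquad f''<0\text{ and }X\ne0,\qquad\text{or}\qquad f''=0\text{ and }Xf'''>0.$$

**Step 0 (only for $n=1$): arranging $f'>0$ on the slab.** Suppose instead that $f'<0$ on it. Apply Lemma 8 to $-f$ and shrink the slab, so that $f=f_0(t)-\varepsilon z$ on it. Since there are no critical points nearby, we can also make $X<0$ on it.

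Choose $u(z)$, supported in $(a,b)$, with $\max u'>1$ and with $u'''<0$ wherever $u'\ge1$. Add $\varepsilon\sigma(t)u(z)$ to $f$, where $\sigma:\mathbb R^k\to[0,1]$ is supported in $\operatorname{int}N$ and equals $1$ on a slightly smaller ball. At each new critical point $\sigma u'=1$, so $f'''<0$ and the point is good. There is now a smaller slab on which $f'>0$.

**Step 1: the lower half of the well.** Reparametrize the $z$-axis so that $[a,b]=[-2,\frac14]$ and $z\le\frac12$ on $K$. By Lemma 6, we may assume that the critical points in $N\times\{|x|\le\frac32\}$ form a fibrewise finite set. They all have $z>\frac14$. By Lemma 8, after shrinking $N$, we may also assume that
$$f=f_0(t)+\varepsilon(z+|y|^2)\quad\text{on }N\times\{|x|\le\tfrac32,\ z\le\tfrac18\}.$$

Choose $h(t)\le1$, equal to $1$ on the projection of $K$ and to $-1$ outside a compact subset of $\operatorname{int}N$. Put
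$$\phi_0=h(t)-|x|^2 .$$
Then $\phi_0>0$ on $K$.

It now suffices to arrange the hypotheses of Lemma 5 for a small perturbation $\phi$ of $\phi_0$. Indeed, $K\subset\{\phi>0\}$, so that lemma then applies to the closed set $A\cup K$.

**Step 2a ($n\ge2$): tilting the rim.** Let $C$ be the compact set of critical points in $A\cap(N\times\{|x|\le\frac32\})$. On $C$ we have $\partial_z\phi_0<0$ and $\langle X,\partial_z\rangle>0$. So there is an $\mathbb R^{n-1}$-valued function $\alpha$, with compact support in $\{z>\frac18\}$, such that on $C$ the covector $d\phi_0+\alpha\cdot dy$ is a negative multiple of $\langle X,\cdot\rangle$. This covector is admissible.

Take $w(t,y)$ from Lemma 7, applied to the projection of $C$ to $(t,y)$-space, and put
$$\phi=\phi_0+\alpha\cdot\nabla_yw .$$
As $\delta\to0$, we have $\phi=\phi_0+O(\delta)$ and $\partial_z\phi=\partial_z\phi_0+O(\delta)$, with no change off $\operatorname{supp}\alpha$. Moreover,
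$$d\phi=d\phi_0+\alpha\cdot dy+O(\delta)\quad\text{on }C.$$
So for small $\delta$, the set $\{\phi\geq0\}$ lies in $\operatorname{int}N\times\{|x|<\frac32\}$, and (a)–(d) of Lemma 5 hold.

**Step 2b ($n=1$): making $X$ point upward.** Let $H=\{\phi_0=0\}$. Let $B$ be the compact set of critical points in $A\cap H$ with $f''\le0$ and $X\le0$. On $B$ we have $z>\frac14$, and $X<0$ by goodness. Near $B$, the set $H$ is a graph over $t$-space. So there is a function $\kappa\ge0$, with compact support in $\{z>\frac18,\ X<0\}$, such that
$$\kappa'=0\ \text{ near }H,\qquad f''+4z^2\kappa>0\ \text{ on }B.$$

For small $\delta>0$ put
$$\tilde f=f+\kappa\,\beta(\phi_0)/\beta''(\delta),\qquad\phi=\phi_0-\delta .$$
On $\{0\le\phi_0\le\delta\}$, let $c=\kappa\,\beta''(\phi_0)/\beta''(\delta)\in[0,\kappa]$. By (1), uniformly on this set as $\delta\to0$,
$$\tilde f'=f'+o(1),\qquad\tilde f''=f''+4z^2c+o(1),\qquad\tilde f'''=f'''-c\Lambda\quad\text{with }\Lambda\to+\infty .$$
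For small $\delta$, the following two statements hold.

* *The pair $(\tilde f,X)$ is good on $A\cap\{\phi\le0\}$.* A bad point would lie in $A\cap\operatorname{supp}\kappa\cap\{0\le\phi_0\le\delta\}$ and satisfy $\tilde f'=\tilde f''=0\le\tilde f'''$. Along a sequence of such points with $\delta\to0$, the last inequality forces $c\to0$. A limit point then lies in $A$ and has $f'=f''=0\le f'''$ and $X<0$. This contradicts goodness.
* *No critical point of $\tilde f$ in $A\cap\{\phi=0\}$ has $\tilde f''\le0$ and $X\le0$.* At such points $c=\kappa$. A limit of them as $\delta\to0$ would lie in $B$ and satisfy $f''+4z^2\kappa\le0$, contrary to the choice of $\kappa$.

Replace $f$ by $\tilde f$. Let $Y$ be the closed set of critical points in $A\cap\{\phi\le0\}$ with $f''\le0$ and $X\le0$. By the second statement, $Y$ is disjoint from $\Omega=\{\phi\ge0\}$. Add to $X$ a nonnegative function, supported near $\Omega$ and away from $Y$, so that $X>0$ on $\Omega$.

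The pair remains good on $A\cap\{\phi\le0\}$, and (a)–(c) of Lemma 5 hold. So does (d), because in dimension one every covector that is negative on $X$ is a negative multiple of $\langle X,\cdot\rangle$. ∎

**Lemma 10.** *Let $(f,X)$ be good on a closed set $A\subset\mathbb R^k\times\mathbb R^n$, with $X$ vertical if $n\ge2$, and let $K$ be any compact set. Then the pair can be made good on $A\cup K$ by a compactly supported change. If $n\ge2$, the field $X$ is not changed.*

*Proof.* After rescaling $x$, we have $K\subset P\times\{|x|\le\frac12\}$ with $P$ compact. By Lemma 6, we may assume that the critical points in $P\times\{|y|\le2\}\times[-2,-1]$ form a fibrewise finite set. So each $t\in P$ is the centre of the ball $N$ of some slab with $[a,b]\subset[-2,-1]$.

Choose finitely many such slabs, with balls $N_i$ and intervals $[a_i,b_i]$, and compact sets $P_i\subset\operatorname{int}N_i$ that cover $P$. Shrink the intervals until they are pairwise disjoint, and number them from top to bottom.

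Apply Lemma 9 to these slabs in order. The $i$-th application adds $K\cap(P_i\times\mathbb R^n)$ to the closed set on which the pair is good. It changes nothing in $\{z\le a_i\}$, so the later slabs are unaffected. ∎

*Proof of Proposition 4.* Let $A'$ be a closed neighbourhood of $A$ on which the pair is good. Cover $K\setminus\operatorname{int}A'$ by finitely many compact sets $K_i$, each contained in a foliation chart $O_i\cong\mathbb R^k\times\mathbb R^n$ disjoint from $A$.

**Case 1: $n=1$, or $X$ has no zeros in $K\setminus A$.** If $n\ge2$, take the charts to be flow boxes, so that $X$ is vertical in each. Apply Lemma 10 in $O_1,O_2,\dots$ in turn. The $i$-th application enlarges the good set from $A'\cup K_1\cup\dots\cup K_{i-1}$ to include $K_i$. For $n\geq2$ the field $X$ never changes, so the charts remain flow boxes.

**Case 2: the general case.** It suffices to make the pair good at all zeros of $X$ in $K$, by changes supported in the charts. Case 1 then applies with $A\cup(K\cap\{X=0\})$ in place of $A$.

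Put $L_i=(K\cap A')\cup K_1\cup\dots\cup K_i$. Suppose that the pair is good at all zeros of $X$ in $L_{i-1}$, as it is for $i=1$. This property survives small changes of $X$.

Let $\rho\ge0$ have compact support in $O_i$ and equal $1$ on $K_i$. By Lemma 6, we may assume that $Z=\{X=0\}\cap\operatorname{supp}\rho$ is fibrewise finite. Choose $m>0$ so that $D^2f+mI$ is positive definite on $K_i$. Then at every point of the compact set $Z\cap L_i$,
$$df\ne0\qquad\text{or}\qquad D^2f+m\rho I\ \text{ is positive definite}.$$

Replace $f$ by $f+m\rho w$, with $w$ given by Lemma 7 for $Z$. On $Z$, the differential changes by $O(\delta)$ and the Hessian changes by $m\rho I+O(\delta)$. So for small $\delta$, every point of $Z\cap L_i$ is either noncritical or a nondegenerate minimum. The pair is now good at all zeros of $X$ in $L_i$. This completes the induction on $i$. ∎

This proves Proposition 4, hence $(E_n)$ for all $n$, and hence Theorem 1.

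## 7. Other conventions

The proof of Lemma 2 uses only property (P). Being an Igusa function with fields satisfying (P) is an open condition on the 3-jet of the function and the values of the fields. This gives two variants of Theorem 1.

**Continuous framings.** Suppose the given orthonormal framing is only continuous. Choose closed sets $A_1,A_2$ in its domain with $A\subset\operatorname{int}A_1$ and $A_1\subset\operatorname{int}A_2$. By approximation and Lemma 2, make the framing smooth outside $A_1$ without changing it near $A$. Then apply Theorem 1 to the manifold $W\setminus A_1$ and its closed subset $A_2\setminus A_1$.

**Generic functions.** Suppose the leafwise differential of the given function is transverse to the zero section near $A$. Then the extension can be chosen with this property everywhere. Extend the fields $\xi^i$ to $W$, perturb the function slightly away from $A$ to achieve transversality, and apply Lemma 2.
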